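# Short proofs of gradient growth and stability near the Lamb dipole

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of both main theorems of Choi and Jeong [CJ] on the planar Euler equation. Linear growth of the vorticity gradient follows from differentiating one moment with a mean-zero weight. Orbital stability of the Lamb dipole, which [CJ] quotes from Abe and Choi, follows from cutting the stream function at one level in $\mathbb R^4$ and applying the classical Faber–Krahn and capacity inequalities. One test function then locates the dipole, with error $12\varepsilon(1+t)$ in place of $C_M\varepsilon^{1/3}(1+t)$. The growth argument also covers the SQG equation.

## 1. Introduction

### 1.1. The theorems

We consider the Euler equation
$$\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=\frac{x^\perp}{2\pi|x|^2}*\omega\qquad\text{in }\mathbb R^2$$
for vorticities that are odd in $x_2$. We identify them with their restrictions to $H=\{x_2>0\}$, and planar integrals and norms are taken over $H$. Put
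$$\mathcal X=\{f\in L^1\cap L^\infty:\ x_2f\in L^1\},\qquad \|f\|_*=\|f\|_1+\|f\|_2+\|x_2f\|_1 .$$
Let $c=3.8317\ldots$ be the first positive zero of the Bessel function $J_1$. The Lamb dipole and its translates are
$$\omega_L=-\frac{2c\,J_1(cr)}{J_0(c)}\,\sin\theta\;\mathbf 1_{\{r\le1\}},\qquad \omega_L^\tau=\omega_L(\cdot-\tau e_1).$$

**Theorem A (growth).** *Let $0\le f\in C_c^\infty(H)$, $f\neq0$. There is $0\le\chi\in C_c^\infty(H)$ such that, for every sufficiently small $h>0$, the solution with $\omega_0=f+h\chi$ satisfies*
$$\inf_{1\le p\le\infty}\|\nabla\omega(t)\|_p\ge c_0t,\qquad [\omega(t)]_{C^\alpha}\ge c_0t^\alpha,\qquad \operatorname{diam}(\operatorname{supp}\omega(t)\cap H)\ge c_0t$$
*for all $t\ge0$ and $0<\alpha\le1$, where $c_0=c_0(\omega_0)>0$.*

This contains [CJ, Theorem 1.2]. The dipole $\omega_L$ is a uniform limit of such functions $f$ supported in the unit half-disc, so $\omega_0$ can be taken arbitrarily close to $\omega_L$ in $\|\cdot\|_*$ and in $L^\infty$.

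**Theorem B (stability).**

*(I) For every $\varepsilon>0$ there is $\delta>0$ with the following property. If $0\le\omega_0\in\mathcal X$ and $\|\omega_0-\omega_L\|_*\le\delta$, then there is $\tau:[0,\infty)\to\mathbb R$ such that*
$$\tau(0)=0,\qquad \|\omega(t)-\omega_L^{\tau(t)}\|_*\le\varepsilon\quad\text{for all }t\ge0. \tag{1}$$

*(II) If $\varepsilon\le1$, every function $\tau$ satisfying (1) obeys*
$$|\tau(t)-t|\le12\,\varepsilon\,(1+t)\quad\text{for all }t\ge0 .$$

This contains [CJ, Theorem 1.1], where the bound in (II) is $C_M\varepsilon^{1/3}(1+t)$ under the extra hypothesis $\|\omega_0\|_\infty\le M$.

### 1.2. Previous proofs and what is new

**Growth.** The proof in [CJ] uses orbital stability, the shift estimate and a bootstrap for trajectories. The simplest proof I know is that of Chen and Sun [CS], which avoids stability and treats arbitrary nonnegative backgrounds. They quote the lower bound of Iftimie, Sideris and Gamblin [ISG, If] for the speed of the centre of mass, and show that a sparse part of the vorticity moves more slowly (an idea they credit to Guo, Jeong and Zhao). A separate contradiction argument finds a fast particle in the right superlevel set. For the $L^1$ gradient they construct simply connected superlevel sets and use the coarea formula. For faster growth in $L^\infty$, by more involved methods, see [JYZ, CZ].

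Section 2 keeps the mechanism of [CS] but obtains the separation of fast and slow particles from the single inequality (5). It needs no contradiction argument, coarea formula or construction of level sets. The drift bound is proved too, by Hölder's inequality as in [ISG, If, CS], from a one-line kernel estimate. The error term involves only $\|u\|_2$. For this reason the proof extends to the SQG equation (Section 5), which both [CJ] and [CS] exclude.

**Orbital stability.** Part (I) is essentially due to Abe and Choi [AC]; see [Bu] for an earlier variational characterization of the dipole. The proof in [AC], streamlined in [ACJ], solves a constrained variational problem by concentration-compactness, derives its Euler–Lagrange equation, and proves uniqueness of the minimizer. Li, Song and Zhou [LSZ] instead use spectral coercivity and modulation. They also obtain a rate for $\delta(\varepsilon)$, which is not part of [CJ] and is not claimed here.

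The main new step of this paper is Lemma 2. In a few lines it proves the sharp energy inequality of [AJY, ACJ] together with a remainder that identifies the dipole. Stability then needs only the short compactness Lemma 3. No Euler–Lagrange equation, linearized operator or modulation appears. The passage to $\mathbb R^4$ is known [Ya, ACJ]. Combining a truncation with an eigenvalue bound is in the spirit of Carlen and Loss's proof of the sharp Nash inequality [CL].

**The shift.** In [CJ], part (II) takes two lemmas, a bootstrap and a regularization. Later estimates [JYZ, LSZ] construct a differentiable centre from orthogonality conditions. Section 4 needs none of this, and assumes no regularity of $\tau$. It uses the centre of mass, as [CJ] suggests for data of bounded horizontal extent, but truncates it at the scale of the unknown error.

### 1.3. Standard facts

With $\bar y=(y_1,-y_2)$, set
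$$G(x,y)=\frac1{2\pi}\log\frac{|x-\bar y|}{|x-y|}>0,\qquad \psi_f(x)=\int G(x,y)f(y)\,dy,\qquad u_f=(\partial_2\psi_f,-\partial_1\psi_f).$$
The impulse and energy of $f\in\mathcal X$ are
$$I(f)=\int x_2f,\qquad E(f)=\iint G(x,y)f(x)f(y)\,dx\,dy=\|u_f\|_2^2,$$
where the last identity is an integration by parts.

We use Yudovich's theory [MB, Chapter 8]. For $\omega_0\in\mathcal X$ the unique solution is $\omega(t)=\omega_0\circ\Phi_t^{-1}$. Here $\Phi_t=(\Phi_t^1,\Phi_t^2)$ is the flow of the bounded continuous field $u=u_{\omega(t)}$, and consists of area-preserving homeomorphisms of $H$. The map $t\mapsto\omega(t)$ is continuous in $L^2$, and smooth compactly supported data give smooth solutions. All $L^p$ norms are conserved. So are $I$ and $E$, since $I'=\int u_2\omega=0$ by antisymmetry of the kernel and $E'=2\int\omega\,u\cdot\nabla\psi_\omega=0$.

The dipole has the classical stream function and invariants (see, e.g., [ACJ, §1.1])
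$$\psi_L=\begin{cases}x_2+c^{-2}\omega_L,&r\le1,\\ x_2/r^2,&r\ge1,\end{cases}\qquad I(\omega_L)=\pi,\quad \|\omega_L\|_2^2=\pi c^2,\quad E(\omega_L)=2\pi. \tag{2}$$

Beyond textbook analysis, the only other input to Theorems A and B is the pair of classical rearrangement inequalities stated in Section 3.1. Section 2 is independent of Sections 3 and 4.

## 2. Proof of Theorem A

For $\omega\ge0$ let $N(\omega)=2\pi\|\omega\|_\infty+\int(1+x_2)\omega$. This quantity is conserved. It bounds $\int\omega$, $I(\omega)$ and $\sup_x\int\omega(y)|x-y|^{-1}dy$; for the last one, split the integral at $|x-y|=1$.

**Lemma 1.** *If $0\le\omega\in C_c^\infty(H)$, $\omega\ne0$, and $u=u_\omega$, then $\displaystyle\int u_1\omega\ge\frac{E(\omega)^3}{3N(\omega)^4}$.*

*Proof.* Write $a=|x-y|$, $b=|x-\bar y|$, $s=x_2+y_2$ and $d\mu=\omega(x)\omega(y)\,dx\,dy$. We have $2\pi\,\partial_{x_2}G=s/b^2-(x_2-y_2)/a^2$. The last term is antisymmetric in $x,y$, so
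$$2\pi\int u_1\omega=\int\frac{s}{b^2}\,d\mu .$$
The triangle inequality gives $0\le b-a\le2\min(x_2,y_2)\le s$. Hence
$$2\pi G=3\log\frac{b^{1/3}}{a^{1/3}}\le3\,\frac{b^{1/3}-a^{1/3}}{a^{1/3}}\le\frac{3(b-a)}{a^{1/3}b^{2/3}}\le3\Big(\frac s{b^2}\cdot s\cdot\frac sa\Big)^{1/3}. \tag{3}$$
Both $\int s\,d\mu$ and $\int(s/a)\,d\mu$ are at most $2N^2$. Hölder's inequality therefore gives $(2\pi E)^3\le27\cdot\big(2\pi\int u_1\omega\big)\cdot4N^4$. Since $\pi^2>9$, the lemma follows. ∎

**The data.** Let $m=\int f$, and translate so that $\int x_1f=0$. Choose a closed rectangle $K\subset H$, symmetric about the $x_2$-axis and containing $\operatorname{supp}f$, so large that
$$\frac{E(f)^3}{3N(f)^4}-\frac{m}{|K|^{1/2}}E(f)^{1/2}>0. \tag{4}$$
Take any $0\le\chi\in C_c^\infty(H)$ with $\chi=1$ on $K$, and put
$$\omega_0=f+h\chi,\qquad g=f-\frac m{|K|}\mathbf 1_K .$$

**The rectangle is stretched linearly.** Write $g=\omega_0+(g-\omega_0)$. Area preservation, Lemma 1, the Cauchy–Schwarz inequality and the conservation laws give
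$$\frac d{dt}\int g\,\Phi_t^1=\int u_1\omega+\int(g-\omega_0)\,(u_1\circ\Phi_t)\ \ge\ \frac{E(\omega_0)^3}{3N(\omega_0)^4}-\|g-\omega_0\|_2\,E(\omega_0)^{1/2}=:V. \tag{5}$$
As $h\to0$, $V$ tends to the left side of (4). So $V>0$ for all small $h$.

Since $K$ is connected, $\Phi_t^1(K)$ is an interval. Call its length $\ell(t)$. The number $m^{-1}\int g\,\Phi_t^1$ is a difference of two averages of $\Phi^1_t$ over $K$, so it is at most $\ell(t)$. It vanishes at $t=0$. Therefore
$$\ell(t)\ge Vt/m .$$

**Conclusion.** Let $S$ be the area of $\operatorname{supp}\omega(t)\cap H$, which is constant in time. Since $\omega_0\ge h$ on $K$, every vertical half-line over the interval $\Phi_t^1(K)$ contains a point where $\omega(t)\ge h$. This has three consequences.

- The support in $H$ has diameter at least $\ell(t)$.
- On each of these half-lines, $\int|\partial_2\omega|\,dx_2\ge h$. By Hölder's inequality, for every $p\in[1,\infty]$,
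$$h\,\ell(t)\le\|\nabla\omega(t)\|_1\le(1+S)\|\nabla\omega(t)\|_p .$$
- Above each such point, $\omega(t)>0$ on a segment of length $(h/[\omega(t)]_{C^\alpha})^{1/\alpha}$. By Fubini's theorem this length is at most $S/\ell(t)$, so $[\omega(t)]_{C^\alpha}\ge h\,(\ell(t)/S)^\alpha$.

This proves Theorem A. ∎

## 3. Proof of Theorem B (I)

### 3.1. Passing to four dimensions

For a function $f$ on $H$, define an axisymmetric function on $\mathbb R^4=\mathbb R\times\mathbb R^3$ by
$$f^\sharp(z)=\frac{f(z_1,|z'|)}{|z'|},\qquad z=(z_1,z').$$
On $\mathbb R^4$ we use the measure $dz/4\pi$ throughout, and write $\|\cdot\|$ for the $L^2$ norm. Polar coordinates in $\mathbb R^3$ give
$$\int_{\mathbb R^4}f^\sharp g^\sharp=\int_Hfg,\qquad \int_{\mathbb R^4}f^\sharp=I(f),\qquad \Delta(f^\sharp)=(\Delta f)^\sharp .$$
Let $B$ be the unit ball of $\mathbb R^4$. The function $\omega_L^\sharp$ is a positive multiple of $\mathbf 1_B\,J_1(c|z|)/|z|$. This is the first Dirichlet eigenfunction of $B$, and its eigenvalue is $c^2$.

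We use two classical inequalities.

**Faber–Krahn.** *If $0\le v\in H^1(\mathbb R^4)$ and $|\{v>0\}|\le\lambda^4|B|$ with $\lambda>0$, then $c\|v\|\le\lambda\|\nabla v\|$. For $\lambda=1$, equality holds only if $v$ is a multiple of a translate of $\omega_L^\sharp$.*

**Balls minimize capacity.** *If $w\ge0$ is Lipschitz and tends to $0$ at infinity, and $|\{w\ge W\}|\ge|B|$ with $W>0$, then*
$$\|\nabla w\|^2\ge\big\|\nabla\big(W\min(1,|z|^{-2})\big)\big\|^2=\pi W^2 .$$

Both follow from the fact that symmetric decreasing rearrangement does not increase the Dirichlet integral [PS]. For the equality case see [BZ, BF].

### 3.2. The key inequality

Define
$$D(f)=c^{-2}\|f\|_2^2+\pi^{-1}I(f)^2-E(f),\qquad Q(v)=\|\nabla v\|^2-c^2\|v\|^2,$$
$$\mathcal V=\{v\in H^1(\mathbb R^4):\ v\ge0,\ |\{v>0\}|\le|B|\}.$$
The functional $D$ is conserved by the Euler flow, and $D(\omega_L)=0$ by (2). By Faber–Krahn, $Q\ge0$ on $\mathcal V$.

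**Lemma 2.** *For $0\le f\in C_c^\infty(H)$, $f\ne0$, there is an axisymmetric $v\in\mathcal V$ with*
$$D(f)\ \ge\ c^{-2}\|f^\sharp-c^2v\|^2+Q(v).$$

*Proof.* Let $\varphi=\psi_f^\sharp$. It is smooth across the axis, because $\psi_f$ is odd in $x_2$ and harmonic near $\{x_2=0\}$. It is $O(|z|^{-2})$ at infinity, because $G\le x_2y_2/(\pi|x-y|^2)$. Since $-\Delta\varphi=f^\sharp$, it is the Newtonian potential of $f^\sharp$. In particular $\varphi>0$ and $\nabla\varphi=O(|z|^{-3})$.

Choose $W>0$ with $|\{\varphi>W\}|\le|B|\le|\{\varphi\ge W\}|$, and split
$$\varphi=v+w,\qquad v=(\varphi-W)_+\in\mathcal V,\qquad w=\min(\varphi,W).$$
Testing $-\Delta\varphi=f^\sharp$ against $v$ and $w$ gives
$$\int f^\sharp v=\|\nabla v\|^2,\qquad \int f^\sharp w=\|\nabla w\|^2,\qquad E(f)=\int f^\sharp\varphi=\|\nabla v\|^2+\|\nabla w\|^2 .$$
By the capacity inequality,
$$\pi W^2\le\|\nabla w\|^2=\int f^\sharp w\le W\,I(f).$$
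Thus $W\le I(f)/\pi$, and so $\|\nabla w\|^2\le I(f)^2/\pi$. It follows that
$$D(f)\ge c^{-2}\|f^\sharp\|^2-\|\nabla v\|^2=c^{-2}\|f^\sharp-c^2v\|^2+Q(v).$$
To check the last equality, expand the square and use $\int f^\sharp v=\|\nabla v\|^2$. ∎

In particular $D\ge0$ on nonnegative test functions. Given any $f\in\mathcal X$, approximate $|f|$ by such functions, in $\|\cdot\|_*$ and almost everywhere. Since $G>0$, Fatou's lemma gives
$$\|u_f\|_2^2=E(f)\le E(|f|)\le c^{-2}\|f\|_2^2+\pi^{-1}\|x_2f\|_1^2\le\|f\|_*^2. \tag{6}$$
As $f\mapsto u_f$ is linear, $E$ and $D$ are continuous for the norm $\|\cdot\|_*$.

### 3.3. Almost equality in Faber–Krahn

Anything that escapes to infinity has less volume than $B$ at its disposal, and hence a larger Rayleigh quotient. The next lemma makes this precise, using the usual splitting of a weakly convergent sequence (cf. [BL]).

**Lemma 3.** *Suppose that $v_n\in\mathcal V$, $Q(v_n)\to0$, and $v_n\rightharpoonup v\ne0$ in $H^1(\mathbb R^4)$. Then $v_n\to v$ in $L^2$ along a subsequence, and $v$ is a positive multiple of a translate of $\omega_L^\sharp$.*

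*Proof.* By Rellich's theorem we may assume $v_n\to v$ almost everywhere. Then $v\in\mathcal V$ by Fatou's lemma, so $Q(v)\ge0$. Put $r_n=v_n-v$ and $L=\limsup\|r_n\|$. Weak convergence gives $Q(v_n)=Q(v)+Q(r_n)+o(1)$. Hence
$$\limsup\|\nabla r_n\|\le cL .$$

Let $\Omega=\{v>0\}$. Fix $\lambda\in(0,1)$ with $\lambda^4|B|>|B|-|\Omega|$, and let $\eta>0$. The part of $\{|r_n|>\eta\}$ inside $\Omega$ has measure $o(1)$. The part outside $\Omega$ lies in $\{v_n>0\}\setminus\Omega$, so its measure is at most
$$|B|-|\{v_n>0\}\cap\Omega|=|B|-|\Omega|+o(1).$$
For large $n$, Faber–Krahn therefore applies to $(|r_n|-\eta)_+$ with this $\lambda$. Since $|\{r_n\neq0\}|\le2|B|$, we get
$$\|r_n\|\le\|(|r_n|-\eta)_+\|+\eta\sqrt{2|B|}\le\frac\lambda c\|\nabla r_n\|+\eta\sqrt{2|B|}.$$
Letting $n\to\infty$ and then $\eta\to0$ gives $L\le\lambda L$, so $L=0$. Consequently $Q(v)\le\liminf Q(v_n)=0$, and $v$ is a case of equality in Faber–Krahn. ∎

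### 3.4. Stability

Let $\operatorname{dist}(f)=\inf_\tau\|f-\omega_L^\tau\|_2$ and $\gamma=\min(1,\varepsilon/8)$. We claim that if $\delta$ is small enough, then $\operatorname{dist}(\omega(t))<\gamma$ for all $t\ge0$.

Suppose not. By continuity in time, there are nonnegative solutions $\omega_n$ and times $t_n$ with $\|\omega_n(0)-\omega_L\|_*\to0$ and $\operatorname{dist}(\omega_n(t_n))=\gamma$. Translate $\omega_n(t_n)$ horizontally and approximate it in $\|\cdot\|_*$. Since $D$ and $\|\cdot\|_2$ are conserved and continuous, we obtain $0\le f_n\in C_c^\infty(H)$ with
$$D(f_n)\to0,\qquad \|f_n\|_2\to\|\omega_L\|_2,\qquad \operatorname{dist}(f_n)\to\gamma,\qquad \|f_n-\omega_L\|_2\to\gamma .$$

Lemma 2 gives axisymmetric $v_n\in\mathcal V$ with $\|f_n^\sharp-c^2v_n\|\to0$ and $Q(v_n)\to0$. They are therefore bounded in $H^1$. A subsequence converges weakly to an axisymmetric $v$, and
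$$\|c^2v-\omega_L^\sharp\|\le\gamma<\|\omega_L^\sharp\|,$$
so $v\ne0$. By Lemma 3, along a further subsequence $f_n^\sharp$ converges in $L^2$ to $c^2v$, which is a positive multiple of a translate of $\omega_L^\sharp$. The multiple is $1$ because $\|f_n\|_2\to\|\omega_L\|_2$. The centre lies on the axis because $v$ is axisymmetric. Thus $\operatorname{dist}(f_n)\to0$ along this subsequence, a contradiction. The claim follows.

Now take also $\delta\le\gamma$. Choose $\tau(t)$, with $\tau(0)=0$, so that $\rho=\omega(t)-\omega_L^{\tau(t)}$ satisfies $\|\rho\|_2\le\gamma$. Conservation of mass and impulse gives $\int(1+x_2)\rho\le\delta$. Since $\omega(t)\ge0$, the negative part $\rho_-$ is supported in a unit half-disc, on which $1+x_2\le2$. From $|\rho|=\rho+2\rho_-$ we conclude that
$$\|\rho\|_*=\|\rho\|_2+\int(1+x_2)|\rho|\le\gamma+\delta+4\sqrt{\pi/2}\,\gamma\le8\gamma\le\varepsilon .$$
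This proves (I). ∎

## 4. Proof of Theorem B (II)

Fix $T\ge0$ and let $d=\tau(T)-T$. Choose $\zeta\in C^1(\mathbb R)$ with
$$\zeta(s)=s\ \text{ for }|s|\le|d|+1,\qquad |\zeta'|\le1,\qquad|\zeta|\le|d|+2 .$$
Put $F(t)=\int\zeta(x_1-t)\,\omega(t)=\int\zeta(\Phi_t^1-t)\,\omega_0$. Then
$$F'(t)=\int\zeta'(x_1-t)\,(u_1-1)\,\omega .$$

At a given time $t$, write $\tilde\omega=\omega_L^{\tau(t)}$, $\tilde u=u_{\tilde\omega}$ and $\rho=\omega-\tilde\omega$. We have
$$(u_1-1)\omega=(\tilde u_1-1)\tilde\omega+\big[(u_\rho)_1\,\omega+\tilde u_1\rho-\rho\big].$$
By (2), the first term equals $\partial_2(\tilde\omega^2)/(2c^2)$. Its integral over every vertical half-line is zero, so it contributes nothing to $F'$. By (1), (2) and (6),
$$|F'(t)|\le\|u_\rho\|_2\|\omega\|_2+\|\tilde u\|_2\|\rho\|_2+\|\rho\|_1\le\varepsilon\big((c\sqrt\pi+1)+\sqrt{2\pi}+1\big)\le12\varepsilon .$$

Let $m_L=\int\omega_L$, and note that $m_L\ge I(\omega_L)=\pi$. The dipole is even in $x_1$ and supported in $\{|x_1|\le1\}$, so
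$$\int\zeta(x_1)\,\omega_L=0,\qquad \int\zeta(x_1-T)\,\omega_L^{\tau(T)}=\int(x_1+d)\,\omega_L=m_Ld .$$
By (1), $F(0)$ and $F(T)$ differ from these two numbers by at most $\varepsilon(|d|+2)$ each. Hence
$$\pi|d|\le12\varepsilon T+2\varepsilon(|d|+2).$$
Since $\pi-2\varepsilon>1$, we obtain $|d|\le12\varepsilon T+4\varepsilon$. This proves (II). ∎

## 5. The SQG and generalized SQG equations

Now let $u=(\partial_2\psi,-\partial_1\psi)$ with $\psi=(-\Delta)^{-\sigma}\omega$ in $\mathbb R^2$. Smooth compactly supported data have a unique smooth solution on a maximal interval $[0,T^*)$; see, e.g., [CCCGW]. The next result contains [CJ, Proposition 1.3] and adds the SQG equation, $\sigma=\frac12$.

**Corollary C.** *For $\frac12\le\sigma<1$, Theorem A holds for $0\le t<T^*$.*

*Proof.* Let $\beta=2-2\sigma\in(0,1]$. In the notation of Lemma 1, the Green function is now $G=\kappa(a^{-\beta}-b^{-\beta})$ with $\kappa>0$. The quantities $N$ and $E=\int G\,d\mu$ are again conserved. Section 2 needs only a bound for $\|u\|_2$ and the analogue of Lemma 1.

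For the first, $|k|^{2-4\sigma}\le1+|k|^{-2\sigma}$ and Plancherel's theorem give $\|u\|_2^2\le\|\omega\|_2^2+E$.

For the second, antisymmetry gives $\int u_1\omega=\kappa\beta\int s\,b^{-\beta-2}\,d\mu$. We have $G/\kappa\le a^{-\beta}(1-a/b)\le a^{-\beta}s/b$. Since $s\le b$ and $\beta+2\le3$, inequality (3) can be replaced by
$$(G/\kappa)^3\le a^{-3\beta}(s/b)^{\beta+2}=\frac s{b^{\beta+2}}\,\Big(s^{(\beta+1)/2}a^{-3\beta/2}\Big)^2 .$$
As $s^{(\beta+1)/2}\le1+s$ and $3\beta/2<2$, the last bracket has $\mu$-integral at most $C_\sigma N^2$. Hölder's inequality gives $\int u_1\omega\ge c_\sigma E^3/N^4$ with $c_\sigma>0$.

Use these two bounds in (4) and (5). The rest of Section 2 is unchanged. ∎
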